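\documentclass[centertags,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{plain}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{exa}[thm]{Example}
}

\newcommand{\proof}{{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \par\vspace{1ex}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

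\title{A short proof of Bouw's theorem on the accessory parameter problem
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouw determined the possible minimal degrees of polynomial solutions of
second order Fuchsian equations in characteristic $p$ with $r$
singularities and logarithmic local monodromy, for $p>r-2$. We give an
elementary proof, based on Legendre polynomials and one dimension count.
It works for every odd prime $p$ and every $r\geq 3$.\\[2ex]
2020 Mathematics Subject Classification: Primary 14D10, 12H20
\end{abstract}

Dwork's {\sl accessory parameter problem} (\cite{Dwork}) asks which second
order Fuchsian equations in characteristic $p>0$ with given local exponents
have nilpotent $p$-curvature. By work of Honda (\cite{Honda}), this is a
question about polynomial solutions. The same equations occur in Mochizuki's
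theory of indigenous bundles (\cite{Mochizuki1}, \cite{Mochizuki2}). There
they are sorted by their {\sl strength}, which is the number of zeros of the
$p$-curvature, counted with multiplicity.

Let $\N_{0,r}[n]$ be the stack of normalized operators on $\PP^1$ with $r$
singularities, logarithmic local monodromy, nilpotent but nonzero
$p$-curvature, and strength $n$. The main theorem of Bouw's paper
\cite{Bouw} says for which $n$ this stack is nonempty, provided that
$p>r-2$. We prove it in the following form.

\bigskip\noindent{\bf Theorem \ref{mainthm}} Let $p$ be an odd prime and
$r\geq 3$. Then $\N_{0,r}[n]\neq\emptyset$ if and only if $2p$ divides $n$
and $0\leq n\leq (r-2)(p-1)$.

\bigskip\noindent For $p>r-2$ this is \cite[Lemma 4.9 and Theorem
4.10]{Bouw}. (The bound $(r-2)(p-1)/2$ in the introduction of \cite{Bouw} is
a misprint; see Example \ref{boundexa}.) The necessity of the conditions
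goes back to Dwork (see \cite[Proposition 1.5]{Bouw}), and the substance of
the theorem is existence.

Bouw proves existence in two steps. For $r=n/p+3$ she applies B\'ezout's
theorem to a recursion for the coefficients of a solution. This needs
Dwork's finiteness theorem and a study of the intersection points at
infinity. To pass from $r$ to $r+1$, she converts operators into deformation
data and then into indigenous bundles, to which she applies Mochizuki's
results on gluing and deformation over stable curves.

Our proof has no induction and uses none of these results. We look for the
zeros of the polynomial solution, which have to satisfy the equilibrium
equations of Stieltjes. In these equations a singularity has charge $1$ and
a zero has charge $2$. A cluster of one singularity and $(p-1)/2$ zeros thus
has total charge $p=0$, and cannot be seen from far away. We place clusters
at the scales $q,q^2,\ldots,q^{r-2}$. At $q=0$ the equations separate into
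those for the zeros of Legendre polynomials, so they have a finite, nonzero
number of solutions. Counting $q$, there is one more unknown than there are
equations. Hence there is also a solution with $q\neq 0$. Apart from the
definition of the $p$-curvature, the only result we quote is Krull's
principal ideal theorem.

Several of the ideas are borrowed. The equilibrium equations are from
\cite{Stieltjes}. In characteristic $p$ they appear as a condition on
residues in \cite{Beukers} and \cite[\S 2.2]{Bouw}, and as Bethe ansatz
equations in \cite{Varchenko} and \cite{Wakabayashi}. Solving them by
separating the scales of the singularities is a method of Reshetikhin and
Varchenko over the complex numbers (\cite{RV}; see also \cite{SV}).
Geometrically, $q=0$ corresponds to a chain of three-pointed lines, a
degeneration which is also basic in Mochizuki's work. What we add is the
choice of cluster sizes which makes the method work in characteristic $p$
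for all degrees in the required range at once.

\section{Differential equations with logarithmic local monodromy}
\label{desec}
This section fixes the terminology and relates the strength to the degree of
a polynomial solution. Its results are known (cf.\ \cite[\S\S 3, 5]{BW},
\cite[\S 1]{Bouw}). We include the short proofs to keep the paper
self-contained.

\subsection{Polynomial solutions}\label{polysec}
Throughout, $k$ is an algebraically closed field of characteristic $p>2$, as
in \cite[\S 2.1]{Bouw}. We write $D=\partial/\partial x$ and $f'=D(f)$. A
polynomial is {\sl separable} if all its zeros are simple. Let $r\geq 3$,
let $x_1,\ldots,x_{r-1}\in k$ be distinct, and put $x_r=\infty$ and
\[
P=\prod_{i=1}^{r-1}(x-x_i),\qquad \gamma=\frac{r-2}{2}\in\FF_p.
\]
The operators with {\sl logarithmic local monodromy} are the second order
Fuchsian operators with singularities $x_1,\ldots,x_r$ whose local exponents
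are $\{0,0\}$ at $x_1,\ldots,x_{r-1}$ and $\{\gamma,\gamma\}$ at $\infty$.
After multiplication by $P$, they are exactly the operators
\begin{equation}\label{Leq}
L(f)=(Pf')'+Rf,\qquad
R=\gamma^2x^{r-3}+\beta_{r-4}x^{r-4}+\cdots+\beta_0\in k[x].
\end{equation}
The $\beta_i$ are the accessory parameters.

\begin{defn}\label{nilpdef}
The operator (\ref{Leq}) has {\sl nilpotent $p$-curvature} if it has a
nonzero polynomial solution. In this case its $p$-curvature is {\sl nonzero}
if the polynomial solutions form a $k[x^p]$-module of rank one, and $L$ is
{\sl normalized} if a nonzero polynomial solution of minimal degree is prime
to $P$.
\end{defn}

These are \cite[Definitions 1.1 and 1.8]{Bouw}. The further requirement made
there, that $f'+(P'/P)f=0$ have a polynomial solution, is always met by
$f=P^{p-1}$.

\begin{lem}\label{locallem}
Let $u\in k[x]$ be monic of degree $d$, and suppose that $(Pu')'+Ru=0$ for
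some polynomial $R$.
\begin{itemize}
\item[(a)] The polynomial $R$ has the form required in (\ref{Leq}) if and
only if $p$ divides $2d+r-2$.
\item[(b)] If every zero of $u$ has multiplicity less than $p$, then $Pu$ is
separable.
\end{itemize}
\end{lem}

\proof Comparing highest terms shows that $\deg(R)\leq r-3$, and that the
coefficient of $x^{r-3}$ in $R$ is $-d(d+r-2)=\gamma^2-(d+\gamma)^2$. This
gives (a).

For (b), let $u=c(x-\xi)^m+\cdots$ with $c\neq 0$ and $0<m<p$. If
$P(\xi)=0$, then the coefficient of $(x-\xi)^{m-1}$ in $(Pu')'+Ru$ is
$cm^2P'(\xi)\neq 0$, which is impossible. So $P(\xi)\neq0$. The coefficient
of $(x-\xi)^{m-2}$ is then $cm(m-1)P(\xi)$, and therefore $m=1$. \Endproof

\begin{lem}[Stieltjes]\label{Stieltjeslem}
Let $u=\prod_{a=1}^d(x-t_a)$, and suppose that $Pu$ is separable. Then $u$
divides $(Pu')'$ if and only if
\begin{equation}\label{Stieltjeseq}
\sum_{i=1}^{r-1}\frac{1}{t_a-x_i}+\sum_{b\neq a}\frac{2}{t_a-t_b}=0,
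\qquad a=1,\ldots,d.
\end{equation}
\end{lem}

\proof The left hand side is the value of $P'/P+u''/u'=(Pu')'/(Pu')$ at
$x=t_a$. \Endproof

\subsection{The $p$-curvature and the strength}\label{pcurvsec}
The indigenous bundle belonging to $L$ (cf.\ \cite[\S 5]{BW}) is obtained by
writing $L(f)=0$ as a first order system for $f$ and $g=Pf'$. It is the
bundle $\E=\OO\oplus\OO((r-2)\infty)$ on $\PP^1_k$, with the connection
\[
\nabla(D)(f,g)=(f'-g/P,\;g'+Rf).
\]
Thus $(f,g)$ is regular at $\infty$ if $f$ and $x^{2-r}g$ are, and $\nabla$
has logarithmic poles at $x_1,\ldots,x_r$. Put
$\T=\Omega_{\PP^1}(x_1+\cdots+x_r)^{\otimes -p}$, a line bundle of degree
$-p(r-2)$. The $p$-curvature is the morphism of vector bundles
\[
\Psi:\T\to\sEnd(\E),\qquad \Psi(D^{\otimes p})=\nabla(D)^p
\]
(\cite[\S 5]{Katz}, \cite[\S 3.1]{BW}). If $\Psi\neq 0$, the degree $n\geq0$
of its divisor of zeros is the {\sl strength} of $L$.

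\begin{prop}\label{strengthprop}
Suppose that the operator (\ref{Leq}) has a polynomial solution $u$ of
degree $d$ such that $Pu$ is separable.
\begin{itemize}
\item[(a)] The module of polynomial solutions of $L$ is $k[x^p]\,u$. In
particular, $u$ has minimal degree, $L$ has nilpotent but nonzero
$p$-curvature, and $L$ is normalized.
\item[(b)] We have $\Psi\neq0$, and the strength of $L$ is
$n=(r-2)(p-1)-2d$.
\end{itemize}
\end{prop}

\proof The rational sections $s_1=(u,Pu')$ and $s_2=(0,1/u)$ form a basis of
$\E$ over $k(x)$. They satisfy $\nabla(D)s_1=0$ and
$\nabla(D)s_2=-s_1/(Pu^2)$. Hence
\begin{equation}\label{psieq}
\nabla(D)^ps_1=0,\qquad
\nabla(D)^ps_2=-D^{p-1}\Bigl(\frac{1}{Pu^2}\Bigr)\,s_1\neq 0,
\end{equation}
because $D^{p-1}$ turns the simple pole at $x_1$ into a pole of order $p$.

Let $v$ be a polynomial solution. Then $(v,Pv')$ is horizontal, so by
(\ref{psieq}) it equals $\varphi s_1$ for some $\varphi\in k(x)$, and
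$\varphi'=0$. Thus $v=\varphi u$ with $\varphi\in k(x^p)$. Since $u$ is
separable, $\varphi$ has no finite pole. As $L$ is $k[x^p]$-linear, (a)
follows.

The section $s_1$ has no zero on $\A^1$ and a pole of order $d$ at $\infty$.
It therefore spans a line subbundle $\M\subset\E$ of degree $-d$, and
$\E/\M$ has degree $r-2+d$. By (\ref{psieq}), $\Psi$ is a nonzero map from
$\T$ to the line subbundle $\sHom(\E/\M,\M)$ of $\sEnd(\E)$, which has
degree $-(r-2)-2d$. Hence $\Psi$ has $p(r-2)-(r-2)-2d$ zeros. \Endproof

The formula in (b) agrees with \cite[Lemma 4.3.(a)]{Bouw}, where the
strength is computed by means of deformation data.

\section{The accessory parameter problem}\label{accsec}
In \S \ref{statementsec} we reduce the theorem to the solvability of
(\ref{Stieltjeseq}). We solve these equations for $r=3$ in \S
\ref{threesec}, and for all $r$ in \S \ref{generalsec}. Two examples follow
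in \S \ref{exasec}.

\subsection{Statement of the result}\label{statementsec}
Only the geometric points of $\N_{0,r}[n]$ matter here. These are given by
the normalized operators (\ref{Leq}) with nilpotent but nonzero
$p$-curvature and strength $n$.

\begin{thm}\label{mainthm}
Let $p$ be an odd prime and $r\geq 3$. Then $\N_{0,r}[n]\neq\emptyset$ if
and only if $2p$ divides $n$ and $0\leq n\leq (r-2)(p-1)$.
\end{thm}

In terms of degrees, the theorem says that $d$ is the minimal degree of a
polynomial solution of some operator (\ref{Leq}) if and only if $p$ divides
$2d+r-2$ and $0\leq d\leq (r-2)(p-1)/2$. We deduce it from the following
proposition, in which no congruence is imposed on $d$.

\begin{prop}\label{existprop}
Let $0\leq d\leq (r-2)(p-1)/2$. There exist $q\in k$ and a monic polynomial
$u\in k[x]$ of degree $d$ such that, for
\[
P=x(x-q)(x-q^2)\cdots(x-q^{r-2}),
\]
the product $Pu$ is separable and $u$ divides $(Pu')'$.
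\end{prop}

\noindent{\bf Proof of Theorem \ref{mainthm}:} Let $L$ be a point of
$\N_{0,r}[n]$, and let $u$ be a monic solution of minimal degree $d$. No
$(x-\xi)^p$ divides $u$, since the quotient would again be a solution. So
$Pu$ is separable by Lemma \ref{locallem}.(b), and Proposition
\ref{strengthprop} gives
\begin{equation}\label{neq}
n=(r-2)(p-1)-2d=p(r-2)-(2d+r-2).
\end{equation}
Thus $n$ is even and $0\leq n\leq(r-2)(p-1)$. By Lemma \ref{locallem}.(a),
$p$ divides $n$.

Conversely, let $n$ satisfy these conditions, and define the integer $d$ by
(\ref{neq}). Take $P$ and $u$ from Proposition \ref{existprop}, and put
$R=-(Pu')'/u$. Since $p$ divides $2d+r-2$, Lemma \ref{locallem}.(a) shows
that $L(f)=(Pf')'+Rf$ has the form (\ref{Leq}). By Proposition
\ref{strengthprop}, $L$ is a point of $\N_{0,r}[n]$. \Endproof

\subsection{The case of three singularities}\label{threesec}
Put $h=(p-1)/2$. For $P=x(x-1)$, the equations (\ref{Stieltjeseq}) are
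solved by the zeros of a shifted Legendre polynomial.

\begin{lem}\label{Legendrelem}
Let $0\leq e\leq h$. Up to order, there is exactly one tuple of distinct
elements $y_1,\ldots,y_e\in k\setminus\{0,1\}$ such that
\begin{equation}\label{Legendreeq}
1+\frac{y_j}{y_j-1}+\sum_{m\neq j}\frac{2y_j}{y_j-y_m}=0,
\qquad j=1,\ldots,e.
\end{equation}
\end{lem}

\proof Put $T(v)=(x(x-1)v')'$, so that $T(x^j)=j(j+1)x^j-j^2x^{j-1}$. Divide
(\ref{Legendreeq}) by $y_j$ and apply Lemma \ref{Stieltjeslem}. We find that
the unordered solutions correspond to the monic polynomials $v$ of degree
$e$ such that $x(x-1)v$ is separable and $v$ divides $T(v)$. As $T$ does not
raise degrees, the last condition says that $v$ is an eigenvector of $T$.

On polynomials of degree at most $e$, the map $T$ is triangular. Its
diagonal entries $j(j+1)$ are distinct in $k$, because for
$0\leq m<j\leq e$ both factors of
\[
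j(j+1)-m(m+1)=(j-m)(j+m+1)
\]
lie between $1$ and $p-1$. Hence $T$ has exactly one monic eigenvector $v$
of degree $e$. Since $e<p$, Lemma \ref{locallem}.(b) shows that $x(x-1)v$ is
separable. \Endproof

\subsection{The general case}\label{generalsec}
We now combine $r-2$ of these configurations, at different scales.

\bigskip\noindent{\bf Proof of Proposition \ref{existprop}:} Since
$d\leq(r-2)h$, we can write $d=d_1+\cdots+d_{r-2}$ with
\begin{equation}\label{parteq}
(d_1,\ldots,d_{r-2})=(0,\ldots,0,e,h,\ldots,h),\qquad 0\leq e\leq h.
\end{equation}
For $1\leq i\leq r-2$ and $0\leq j\leq d_i$ put
\[
z_{ij}=q^iy_{ij},\qquad\text{where } y_{i0}=1.
\]
The unknowns are $q$ and the $d$ variables $y_{ij}$ with $j\geq1$. The zeros
of $P$ are $0$ and the $z_{i0}$, and we take for $u$ the monic polynomial
whose zeros are the $z_{ij}$ with $j\geq1$. Put $w_0=1$, and $w_m=2$ for
$m\geq 1$. After multiplication by $t_a=z_{ij}$, the $d$ equations
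(\ref{Stieltjeseq}) read
\[
F_{ij}:=1+\sum_{(l,m)\neq(i,j)}w_m\,\frac{z_{ij}}{z_{ij}-z_{lm}}=0,
\qquad 1\leq i\leq r-2,\quad 1\leq j\leq d_i.
\]

Let $U\subset\A^{d+1}_k$ be the open set on which all $y_{ij}$ are nonzero
and
\[
y_{ij}\neq q^{l-i}y_{lm}\qquad
\text{whenever } (i,j)\neq(l,m) \text{ and } i\leq l.
\]
For $q\neq0$ these conditions say that $Pu$ is separable. For $q=0$ they say
that, for each $i$, the elements $y_{i1},\ldots,y_{id_i}$ are distinct and
different from $0$ and $1$. The $F_{ij}$ are regular on all of $U$, since
\begin{equation}\label{ratioeq}
\frac{z_{ij}}{z_{ij}-z_{lm}}=
\begin{cases}
\dfrac{y_{ij}}{y_{ij}-q^{l-i}y_{lm}}&\text{ if } l\geq i,\\[3ex]
\dfrac{q^{i-l}y_{ij}}{q^{i-l}y_{ij}-y_{lm}}&\text{ if } l<i.
\end{cases}
\end{equation}
Let $Z\subset U$ be their common zero set. It suffices to find a point of
$Z$ with $q\neq0$.

We first compute $F_{ij}$ at $q=0$. For $l<i$ the ratio (\ref{ratioeq})
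becomes $0$. For $l>i$ it becomes $1$. In the latter case $d_l=h$ by
(\ref{parteq}), because $d_i\geq j\geq 1$. So the terms with a given $l>i$
add up to
\[
w_0+w_1+\cdots+w_h=1+2h=p=0.
\]
Only the constant $1$ and the terms with $l=i$ remain. For each $i$ we
obtain precisely the system (\ref{Legendreeq}) in the unknowns
$y_{i1},\ldots,y_{id_i}$. By Lemma \ref{Legendrelem}, the set
$Z\cap\{q=0\}$ is therefore nonempty and finite.

By Krull's theorem, every irreducible component of the common zero set of
$d$ regular functions on an irreducible variety has codimension at most $d$
(\cite[\S I.7]{Mumford}). Since $Z$ is nonempty and $\dim U=d+1$, the set
$Z$ is infinite. Hence it contains a point with $q\neq0$. At this point $Pu$
is separable, and $u$ divides $(Pu')'$ by Lemma \ref{Stieltjeslem}.
\Endproof

\subsection{Examples}\label{exasec}
The first example shows the clusters explicitly. The second concerns the
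upper bound for $n$.

\begin{exa}
Let $p=3$, $r=4$ and $n=0$, so that $d=2$ and $(d_1,d_2)=(1,1)$. For $e=1$
the solution of (\ref{Legendreeq}) is $y_1=1/2=-1$. The polynomials
\[
P=x(x-q)(x-q^2),\qquad u=x^2+qx+q^3
\]
satisfy $(Pu')'+(x-q)u=0$. We have $u(qy)=q^2(y^2+y+q)$ and
$u(q^2y)=q^3(qy^2+y+1)$. So $u$ has one zero at each of the scales $q$ and
$q^2$, and at both scales $y$ specializes to $-1$ when $q=0$.
\end{exa}

\begin{exa}\label{boundexa}
Let $p=r=5$. The operator (\ref{Leq}) with $P=x^4+x^3+1$ and $R=x^2+2x$ has
the solution $u=x$, and $Pu$ is separable. By Proposition
\ref{strengthprop} its strength is $10$, whereas $(r-2)(p-1)/2=6$. Thus the
bound $(r-2)(p-1)$ in Theorem \ref{mainthm} cannot be halved, even when
$p>r-2$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Beukers} F.~Beukers, On Dwork's accessory parameter problem,
{\sl Math.\ Z.} {\bf 241} (2002), 425--444.

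\bibitem{Bouw} I.~I.~Bouw, The accessory parameter problem in positive
characteristic, arXiv:0705.0458 (2007). Numbering refers to this version.

\bibitem{BW} I.~I.~Bouw and S.~Wewers, Indigenous bundles with nilpotent
$p$-curvature, {\sl Int.\ Math.\ Res.\ Not.} (2006); arXiv:math/0505275.

\bibitem{Dwork} B.~Dwork, Differential operators with nilpotent
$p$-curvature, {\sl Amer.\ J.\ Math.} {\bf 112} (1990), 749--786.

\bibitem{Honda} T.~Honda, Algebraic differential equations, {\sl Symposia
Mathematica} XXIV, Academic Press, 1981, 169--204.

\bibitem{Katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin, {\sl Publ.\ Math.\ IH\'ES} {\bf 39}
(1970), 175--232.

\bibitem{Mochizuki1} S.~Mochizuki, A theory of ordinary $p$-adic curves,
{\sl Publ.\ Res.\ Inst.\ Math.\ Sci.} {\bf 32} (1996), 957--1151.

\bibitem{Mochizuki2} S.~Mochizuki, {\sl Foundations of $p$-adic
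Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

\bibitem{Mumford} D.~Mumford, {\sl The red book of varieties and schemes},
Lecture Notes in Mathematics 1358, Springer, 1988.

\bibitem{RV} N.~Reshetikhin and A.~Varchenko, Quasiclassical asymptotics of
solutions to the KZ equations, arXiv:hep-th/9402126 (1994).

\bibitem{SV} I.~Scherbak and A.~Varchenko, Critical points of functions,
$sl_2$ representations, and Fuchsian differential equations with only
univalued solutions, arXiv:math/0112269.

\bibitem{Stieltjes} T.~J.~Stieltjes, Sur certains polyn\^omes qui
v\'erifient une \'equation diff\'erentielle lin\'eaire du second ordre et
sur la th\'eorie des fonctions de Lam\'e, {\sl Acta Math.} {\bf 6} (1885),
321--326.

\bibitem{Varchenko} A.~Varchenko, Remarks on the Gaudin model modulo $p$,
arXiv:1708.06264 (2017).

\bibitem{Wakabayashi} Y.~Wakabayashi, Gaudin model modulo $p$, Tango
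structures, and dormant Miura opers, arXiv:1905.03364 (2019).

\end{thebibliography}

\end{document}
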